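\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[Mahler series with multiplicative coefficients]{Mahler series with multiplicative coefficients:\\ arbitrary fields, several bases, and derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B85; Secondary 11N64, 39A06}
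\keywords{Mahler series, multiplicative sequences, regular sequences, positive characteristic, $D$-finite series}

\begin{document}

\begin{abstract}
We determine, over an arbitrary field, all power series $F$ with multiplicative coefficients for which $1,F(x),F(x^2),F(x^3),\dots$ are linearly dependent over the rational functions.
In particular, Bell and Smertnig's classification of $k$-Mahler series with multiplicative coefficients holds in every characteristic.
In characteristic $0$ we also allow derivatives of these series, which brings the Mahler and the $D$-finite classifications under one theorem and produces one further family of solutions.
The proof uses none of the earlier classifications.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. We call $f\colon\N\to K$ \emph{multiplicative} if $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m$ and $n$, and we write $F=\sum_{n\ge1}f(n)x^n$.
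A functional equation for $F$ links values of $f$ at additively related arguments, and few multiplicative sequences can meet such a constraint.

S\'ark\"ozy \cite{Sar78} proved for $K=\C$ that if $F$ is rational, then $f(n)=n^r\chi(n)$ with $r\ge0$ and $\chi$ eventually periodic.
B\'ezivin \cite{Bez95} and Bell, Bruin, and Coons \cite{BBC12} extended this to algebraic series in characteristic $0$ and, with $r\in\Z$, to complex $D$-finite series.
Konieczny, Lema\'nczyk, and M\"ullner \cite{KLM22} classified the multiplicative automatic sequences.
Bell and Smertnig used these results to treat \emph{$k$-Mahler series}, the solutions of nontrivial equations $\sum_{i=0}^nP_i(x)F(x^{k^i})=0$ with $P_i\in K[x]$ and a fixed base $k\ge2$.

\begin{theorem}[{\cite[Theorem 1.3]{BS26}}]\label{t:BS}
Suppose that $K$ has characteristic $0$, that $f$ is multiplicative, and that $F$ is $k$-Mahler.
Then $f$ is $k$-regular, and for some prime $p$ one has
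\[
f(p^im)=g(i)\,m^r\chi(m)\qquad(i\ge0,\ p\nmid m),
\]
where $g$ is a linear recurrence sequence, $r\ge0$, and $\chi$ is multiplicative and eventually periodic.
\end{theorem}

Their proof relies on a regularity criterion for Mahler series in one base and in characteristic $0$.
We remove both restrictions, and we also allow derivatives.
For a finite set $\cD\subseteq\N$ and an integer $E\ge0$, consider the equation
\begin{equation}\label{eq:main}
\sum_{d\in\cD}\sum_{e=0}^{E}P_{d,e}(x)\,F^{(e)}(x^d)=A(x),
\end{equation}
where $A,P_{d,e}\in K[x]$ and the $P_{d,e}$ are not all zero. Put
\[
S(\cD)=\{\,p\text{ prime}: d'=p^ad\text{ for some }d,d'\in\cD\text{ and }a\ge1\,\}.
\]
Our main result concerns equations without derivatives.

\begin{theorem}\label{t:main}
Let $K$ be any field and let $f\colon\N\to K$ be multiplicative.
Suppose that $F$ satisfies \eqref{eq:main} with $E=0$, and let $S=S(\cD)$.
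Then there are linear recurrence sequences $g_p\colon\Z_{\ge0}\to K$ with $g_p(0)=1$ for $p\in S$, an integer $r\ge0$, and an eventually periodic multiplicative $\chi\colon\N\to K$ such that
\begin{equation}\label{eq:form}
f\Big(m\prod_{p\in S}p^{i_p}\Big)=m^r\chi(m)\prod_{p\in S}g_p(i_p)
\end{equation}
for all $i_p\ge0$ and all $m\in\N$ without prime factors in $S$.
In positive characteristic one can take $r=0$.

Conversely, for every finite set of primes $S$, the series of every such sequence satisfies an equation \eqref{eq:main} with $E=0$ in which all $d\in\cD$ are products of primes from $S$.
\end{theorem}

The choice $\cD=\{1,k,\dots,k^n\}$ gives the following.

\begin{corollary}\label{c:regular}
Theorem~\ref{t:BS} holds over every field.
Moreover, over every field, a $k$-Mahler series with multiplicative coefficients is rational unless $k$ is a prime power.
\end{corollary}

Derivatives bring in a second family.
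In characteristic $0$, a sequence $g$ is \emph{$p$-holonomic} if $\sum_{b=0}^BQ_b(p^i)g(i-b)=0$ for all large $i$, with polynomials $Q_b$ that are not all zero.

\begin{theorem}\label{t:diff}
Let $K$ have characteristic $0$ and let $f\colon\N\to K$ be multiplicative.
Suppose that $F$ satisfies \eqref{eq:main}, and let $S=S(\cD)$.
Then \eqref{eq:form} holds with $g_p(0)=1$, with $r\in\Z$, and with $\chi$ multiplicative, where either
\begin{enumerate}
\item[(a)] $\chi$ is periodic, $r\ge-E$, and every $g_p$ is a linear recurrence sequence; or
\item[(b)] $\chi$ is eventually zero, $r=0$, and every $g_p$ is $p$-holonomic.
\end{enumerate}
Conversely, for every finite set of primes $S$, the series of every sequence of either type satisfies an equation \eqref{eq:main}, for some $E$, in which all $d\in\cD$ are products of primes from $S$.
\end{theorem}

The case $\cD=\{1\}$ is the $D$-finite theorem \cite[Theorem 1.6]{BBC12}.

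For an example with two bases, take $f(2^i3^jm)=(-1)^{i+j}$ for $\gcd(m,6)=1$. Then
\[
F(x)+F(x^2)+F(x^3)+F(x^6)=\frac{x+x^5}{1-x^6}.
\]
Outside characteristic $2$, this series is not $k$-Mahler for any $k$, by Corollary~\ref{c:regular}.
An example of type (b) is $F=\sum_{i\ge0}p^{i^2}x^{p^i}$, whose coefficients satisfy $f(pn)=pn^2f(n)$.

Every sequence in these theorems satisfies $f(q^2)=f(q)^2$ for all large primes $q$.
Hence the series $1,F(x),F(x^2),\dots$ are linearly independent over $K(x)$, for every field $K$, when $f$ is the M\"obius function or the indicator function of the squares or of the squarefree numbers.
In characteristic $0$ all derivatives can be added to this list.

The conclusions fail for three natural enlargements of \eqref{eq:main}.
Arbitrary derivatives cannot be allowed in characteristic $p$, where $F^{(p)}=0$.
Twists $F(\zeta x^d)$ by roots of unity cannot be allowed, because the identity $f(4n+2)=f(2)f(2n+1)$ would then give an equation for every multiplicative $f$.
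Finally, linearity is needed. For Ramanujan's function $f=\tau$, the quotients $F(x^k)/F(x)$ and $F(x^{k^2})/F(x)$ are modular functions of level $k^2$, hence algebraically dependent, while $\tau(q^2)\ne\tau(q)^2$ for all primes $q$.
We do not classify the solutions of nonlinear equations.

The proof works with coefficients throughout.
On a suitable arithmetic progression, \eqref{eq:main} becomes a linear relation between nearby values of $f$, once finitely many primes are disregarded.
In Section~\ref{s:zeros} we show that such a relation confines the zeros of $f$ to the multiples of finitely many primes.
In Section~\ref{s:dilate} we show that the relation nearly survives when its shifts are multiplied by a typical prime, and deduce that $f$ is locally polynomial up to a power of $n$.
This step is a linear-algebra analogue of Tao's entropy decrement argument \cite{Tao16}, which is used to dilate shifts in the same way in \cite{TT19}.
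In Section~\ref{s:rigid}, a variant of Klurman's theorem on K\'atai's conjecture \cite{Klu17} identifies $f$ away from finitely many primes.
(Two-term relations on a progression are closely related to the work of Elliott and Kish \cite{EK16}.)
In Section~\ref{s:exceptional} we return to the full equation to determine $f$ at the remaining primes, and Section~\ref{s:finish} assembles the proofs.

\smallskip
\noindent\textbf{Notation.}
From now on $f$ is multiplicative, and $E=0$ if $K$ has positive characteristic.
Sequences on $\N=\{1,2,\dots\}$ are extended by zero to $\Q$.
We put $\cC=K[X]$ in characteristic $0$ and $\cC=K$ otherwise, and let $\Lambda$ be the fraction field of $\cC$.
In both cases a nonzero element of $\cC$ vanishes at only finitely many integers.
We write $\Delta_av(n)=v(n+a)-v(n)$, and $\T$ for the complex unit circle.

\section{Preliminaries}

A \emph{linear recurrence sequence} is a sequence with rational generating series.
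A sequence $v$ is \emph{$k$-regular} if the sequences $n\mapsto v(k^in+b)$, for $i\ge0$ and $0\le b<k^i$, span a finite-dimensional space.

\subsection{Progressions and active primes}
A \emph{progression} is a residue class $b+M\Z$.
For a finite set of primes $\Sigma$, a \emph{$\Sigma$-unit} is a positive integer whose prime factors all lie in $\Sigma$.
Let $n_\Sigma$ be the largest $\Sigma$-unit dividing $n$, and put $f^\Sigma(n)=f(n/n_\Sigma)$. This sequence is again multiplicative.
Every positive integer lies in a progression on whose positive elements $n_\Sigma$ is constant and $n/n_\Sigma$ is constant modulo a prescribed integer.

A prime $q$ is \emph{active} if $f(q^i)\ne0$ for some $i\ge1$.

\begin{lemma}\label{l:active}
If there are infinitely many active primes, then for every $Q\in\N$ there are infinitely many $y\equiv1\pmod Q$ with $f(y)\ne0$.
\end{lemma}

\begin{proof}
For each active $q\nmid Q$, choose $i\ge1$ with $f(q^i)\ne0$.
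Infinitely many of these prime powers lie in one class modulo $Q$. Multiply any $\varphi(Q)$ of them.
\end{proof}

\subsection{The equation in terms of coefficients}

\begin{lemma}\label{l:coeff}
If $F$ satisfies \eqref{eq:main}, then there are $J\ge0$ and $c_{j,d}\in\cC$ of degree at most $E$, not all zero, such that for all large $n$
\begin{equation}\label{eq:coeff}
\sum_{j=0}^Jw_j(n-j)=0,\qquad\text{where}\quad w_j(n)=\sum_{d\in\cD}c_{j,d}(n)f(n/d).
\end{equation}
\end{lemma}

\begin{proof}
We have $F^{(e)}(x^d)=x^{-de}\sum_n(n/d)_e\,f(n/d)x^n$, where $(X)_e$ is the falling factorial and $(\cdot)_0=1$.
Let $C=E\max\cD$ and write $x^{C-de}P_{d,e}=\sum_j\pi_{j,d,e}x^j$.
Multiplying \eqref{eq:main} by $x^C$ gives \eqref{eq:coeff} with $c_{j,d}=\sum_e\pi_{j,d,e}(X/d)_e$.
These are not all zero, since $(X/d)_e$ has degree $e$.
\end{proof}

The next observation isolates a single prime.

\begin{lemma}\label{l:isolate}
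Let $c_d\in\cC$ for $d\in\cD$, not all zero, and put $c_d=0$ for $d\notin\cD$.
Let $p$ be a prime, and let $u$ be the least prime-to-$p$ part of an index $d$ with $c_d\ne0$.
Then
\[
\sum_dc_d(up^i)f(up^i/d)=\sum_{b\ge0}c_{up^b}(up^i)f(p^{i-b})\qquad(i\ge0).
\]
At least one $c_{up^b}$ is nonzero, and exactly one is nonzero if $p\notin S(\cD)$.
\end{lemma}

\begin{proof}
If $c_d\ne0$ and $d\mid up^i$, then the prime-to-$p$ part of $d$ divides $u$, and so equals $u$.
The last sentence follows from the definitions of $u$ and $S(\cD)$.
\end{proof}

\subsection{Results from number theory}
Besides the prime number theorem in progressions, we use four known results.

The first is P\'olya's theorem \cite{Pol18}: for finite $\Sigma$, the gaps between consecutive $\Sigma$-units tend to infinity.

The second is the Tur\'an--Kubilius inequality \cite[Chapter III.3]{Ten15}: for an additive function $\alpha\colon\N\to\R$ and $X\ge2$ there is a real number $A_X$ with
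\[
\frac1X\sum_{n\le X}|\alpha(n)-A_X|^2\ll\sum_{p^j\le X}\frac{\alpha(p^j)^2}{p^j},
\]
where the implied constant is absolute.

For the third, the \emph{cube} with base $t\in\Z$ and edges $a\in\Z^l$ consists of the integers $t+\omega\cdot a$ with $\omega\in\{0,1\}^l$.
Let $C_l(\cA)$ count the pairs $(t,a)$ whose cube lies in $\cA$.
For every set $\cA$ of primes up to $Y$,
\begin{equation}\label{eq:sieve}
C_l(\cA)\ll_lY^{l+1}(\log Y)^{-2^l}.
\end{equation}
This is the standard upper bound sieve \cite{HR74}.
Indeed, the $2^l$ linear forms are pairwise independent modulo every prime $p$, so their product vanishes on a proportion $2^l/p+O_l(p^{-2})$ of $\mathbb F_p^{l+1}$, and it does not vanish at $(1,0,\dots,0)$.
One sifts by the primes up to $Y^\delta$ for a small $\delta>0$; the $O_l(Y^{l+\delta})$ cubes with a vertex below $Y^\delta$ are negligible.

The fourth result rests on Tao's work \cite{Tao16}.
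It is a special case of a theorem of Klurman, Mangerel, and Ter\"av\"ainen \cite[Theorem 1.2]{KMT23}, whose logarithmically averaged version is due to Frantzikinakis, Lema\'nczyk, and de la Rue \cite{FLR25}.

\begin{theorem}\label{t:corr}
Let $g\colon\N\to\C$ be multiplicative with $|g|\le1$, and let $h\ge1$.
If $\frac1X\sum_{n\le X}g(n+h)\overline{g(n)}$ converges to a nonzero limit, then there are a Dirichlet character $\chi$ and $t\in\R$ with
\[
\sum_p\frac{1-\operatorname{Re}\big(g(p)\overline{\chi(p)}p^{-it}\big)}{p}<\infty.
\]
\end{theorem}

\section{Zeros of sequences with a local recurrence}\label{s:zeros}

Until Section~\ref{s:exceptional} we use only the following weak substitute for \eqref{eq:main}.

\begin{definition}
The sequence $f$ has a \emph{local recurrence} if there are a progression $U$, distinct integers $h_1,\dots,h_s$, and nonzero $c_1,\dots,c_s\in\cC$ such that
\begin{equation}\label{eq:local}
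\sum_{i=1}^sc_i(n)f(n+h_i)=0\qquad\text{for all large }n\in U,
\end{equation}
and such that, for some $i$, we have $f(n+h_i)\ne0$ for infinitely many $n\in U$.
\end{definition}

A priori the support of such a sequence could be very sparse. In this section we rule that out.

\begin{proposition}\label{p:zeros}
Suppose that $f$ has a local recurrence and infinitely many active primes.
Then there is a finite set of primes $\Sigma$ such that $f^\Sigma$ has no zero in $\N$ and has a local recurrence.
\end{proposition}

\begin{proof}
Call an index $i$ \emph{live} on a progression $V\subseteq U$ if $f(n+h_i)\ne0$ for infinitely many $n\in V$.
Choose $V=b+M\Z$ whose set of live indices is nonempty and as small as possible.
On each subprogression of $V$, either all these indices are live or none is.
By \eqref{eq:local} there are at least two of them.
After translating the variable, we may assume that two of the corresponding shifts are $0$ and $h>0$.

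Let $Z$ be the set of $n\in V$ such that every subprogression of $V$ through $n$ contains infinitely many $n'$ with $f(n')\ne0$.
By the choice of $V$, the condition $f(n'+h)\ne0$ defines the same set $Z$.
Fix $n_0\in V$ with $f(n_0)\ne0$.
Multiplying $n_0$ by the integers from Lemma~\ref{l:active} shows that $n_0\in Z$.

Let $y>1$ satisfy $y\equiv1\pmod{Mh}$ and $f(y)\ne0$, and let $n\in Z$.
If $\gcd(n,y)=1$, then $yn\in Z$, because $f(yn')=f(y)f(n')$ for all positive $n'\equiv n\pmod y$.
If $\gcd(n+h,y)=1$, then the second description of $Z$ gives $y(n+h)-h\in Z$ in the same way.
Composing the two maps, we find that
\[
\beta_y(n)=y(yn+h)-h
\]
maps $\{n\in Z:\gcd(n,y)=1\}$ into itself.
The affine map $\beta_y$ has slope $y^2$ and fixed point $-h/(y+1)$.

By Lemma~\ref{l:active}, we can choose two such integers with $y\equiv1\pmod{Mhn_0}$ and $y'\equiv1\pmod{Mhn_0y}$.
Then $B=\beta_{y'}$ is the identity modulo $y$.
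The map $\beta_y$ is a permutation modulo $y'$, so some iterate $A=\beta_y^a$ with $a\ge1$ is the identity modulo $y'$.
Hence $A$ and $B$ both map the set
\[
Z'=\{n\in Z:\gcd(n,yy')=1\},
\]
which contains $n_0$, into itself.
They have slopes greater than $1$ and different fixed points.
Therefore $A\circ B-B\circ A$ is a nonzero constant $\kappa\in\Z$.

Let $\ell\nmid yy'\kappa$ be a prime and let $j\ge1$.
Modulo $\ell^{j+1}$, the maps $A$ and $B$ are permutations, and the group they generate contains the translation by the unit $\kappa$.
This finite group preserves the image of $Z'$, so the image is all of $\Z/\ell^{j+1}\Z$.
In particular, $f(n')\ne0$ for some $n'\equiv\ell^j\pmod{\ell^{j+1}}$, and so $f(\ell^j)\ne0$.
Thus $f^\Sigma$ has no zeros, where $\Sigma$ is the set of prime factors of $yy'\kappa$.

Finally, take a large $n_1\in U$ with $f(n_1+h_i)\ne0$ for some $i$.
Choose a subprogression of $U$ through $n_1$ on which each $(n+h_i)_\Sigma$ is a constant $u_i$.
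There \eqref{eq:local} reads $\sum_if(u_i)c_i(n)f^\Sigma(n+h_i)=0$, and not all $f(u_i)$ vanish.
Omitting the zero terms gives a local recurrence for $f^\Sigma$.
\end{proof}

\section{Dilations of a local recurrence}\label{s:dilate}

This section is devoted to the following statement.

\begin{proposition}\label{p:locpoly}
Suppose that $f$ has a local recurrence and no zero in $\N$.
Then there are an even $N\in\N$ and integers $L\ge1$ and $e\ge0$, with $e=0$ in positive characteristic, such that $v(n)=n^ef(n)$ satisfies
\begin{equation}\label{eq:locpoly}
\Delta_N^Lv(n)=0\quad\text{for all positive $n\in1+N\Z$ outside a set of density zero.}
\end{equation}
\end{proposition}

We may assume in \eqref{eq:local} that $0=h_1<\dots<h_s=h$. Necessarily $s\ge2$.
Let $M$ be the modulus of $U$, let $D=\max_i\deg c_i$, and let $\tilde c_i(X,Y)=Y^Dc_i(X/Y)$.
Thus $D=0$ and $\tilde c_i=c_i$ in positive characteristic.
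Let $f_i$ be the product of $f$ and the indicator function of $U+h_i$, and define
\[
R(n,t)=\sum_{i=1}^s\tilde c_i(n,t)f_i(n+th_i)\qquad(n,t\in\Z).
\]
Then $R(n,1)=0$ for all large $n$.
For a prime $q\equiv1\pmod M$, multiplicativity gives
\begin{equation}\label{eq:dilate}
R(qm,q)=q^Df(q)R(m,1)=0\qquad\text{for all large $m$ with }q\nmid\prod_i(m+h_i).
\end{equation}

For $u\colon\Z\to K$, let $\|u\|$ be the upper density of $\{n\in\N:u(n)\ne0\}$.
This quantity is subadditive, and it is unchanged by translations and by nonzero scalars.
Put $\eps_q=\|R(\cdot,q)\|$.

\subsection{A dimension decrement}
Equation \eqref{eq:dilate} only concerns multiples of $q$. We now remove this restriction for most $q$.
Let $\cP_\nu$ be the set of primes $q\equiv1\pmod M$ in $(2^{\nu-1},2^\nu]$.

\begin{lemma}\label{l:decrement}
We have $\sum_\nu2^{-\nu}\sum_{q\in\cP_\nu}\eps_q<\infty$.
\end{lemma}

\begin{proof}
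The germs at $+\infty$ of $K$-valued functions on a progression form a vector space over $\Lambda$.
For a multiple $Q$ of $M$ and for $H\ge1$, let $W(a,Q,H)$ be the span of the germs on $a+Q\Z$ of
\[
n\mapsto f(n+j),\qquad0\le j<H.
\]
Let $\rho(Q,H)\in[0,H]$ be the average of $\dim W(a,Q,H)$ over $a$ modulo $Q$.
Since $\dim W(a,Q,2H)\le\dim W(a,Q,H)+\dim W(a+H,Q,H)$, we have
\begin{equation}\label{eq:subadd}
\rho(Q,2H)\le2\rho(Q,H).
\end{equation}
Let $q\equiv1\pmod M$ be a prime with $q\nmid Q$ and $2s\le q\le H/(h+1)$. We claim that
\begin{equation}\label{eq:drop}
\rho(Qq^2,H)\le\rho(Q,H)-\eps_q/2.
\end{equation}

Restriction is a surjective linear map $W(a,Q,H)\to W(a,Qq^2,H)$.
It suffices to show that it has a nonzero kernel with probability at least $\eps_q/2$, when $a$ is uniformly distributed modulo $Qq^2$.
Call a class modulo $Q$ \emph{bad} if the germ of $R(\cdot,q)$ on it is nonzero.
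The proportion of bad classes is at least $\eps_q$.

Define $j\in[0,q)$ by $q\mid a+j$.
By the Chinese remainder theorem, $a+j$ is uniform modulo $Q$ and, independently, uniform among the multiples of $q$ modulo $q^2$.
So with probability at least $\eps_q(1-s/q)\ge\eps_q/2$, the class of $a+j$ modulo $Q$ is bad and $a+j\not\equiv-qh_i\pmod{q^2}$ for all $i$.
In this event the germ $n\mapsto R(n+j,q)$ on $a+Q\Z$ is nonzero.
It lies in $W(a,Q,H)$, because $M\mid Q$ and $j+qh<H$.
Its restriction to $a+Qq^2\Z$ is zero by \eqref{eq:dilate}.
This proves \eqref{eq:drop}.

Fix $\nu_0$ with $2^{\nu_0-1}\ge2s$.
For $\nu\ge\nu_0$ put $H_\nu=(h+1)2^\nu$, and define $Q_{\nu_0}=M$ and $Q_{\nu+1}=Q_\nu\prod_{q\in\cP_\nu}q^2$.
Applying \eqref{eq:subadd}, and then \eqref{eq:drop} once for each $q\in\cP_\nu$, we get
\[
\frac{\rho(Q_{\nu+1},H_{\nu+1})}{H_{\nu+1}}
\le\frac{\rho(Q_{\nu+1},H_\nu)}{H_\nu}
\le\frac{\rho(Q_\nu,H_\nu)}{H_\nu}-\frac1{2H_\nu}\sum_{q\in\cP_\nu}\eps_q.
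\]
The ratios $\rho(Q_\nu,H_\nu)/H_\nu$ lie in $[0,1]$, so summing over $\nu$ proves the lemma.
\end{proof}

\subsection{Cubes of primes}
The relations attached to the primes in a cube will combine into a difference equation with large steps.
The next lemma replaces these by a bounded step.

\begin{lemma}\label{l:cubes}
For $l\ge1$ and $c>0$ there is $T\in\N$ such that the following holds for all large integers $Y$.
Let $\cA$ be a set of at least $cY/\log Y$ primes up to $Y$, and let $\Phi\colon\Z^l\to[0,\infty)$ be even and subadditive in each variable.
Suppose that $\Phi(a)\le\eps$ whenever $a_1\cdots a_l\ne0$ and $\cA$ contains a cube with edges $a$.
Then $\Phi(T,\dots,T)\le(2T)^l\eps$.
\end{lemma}

\begin{proof}
For $a\in\Z^j$, let $r(a)$ count the bases of cubes in $\cA$ with edges $a$.
Then $C_j(\cA)=\sum_ar(a)$ and $C_{j+1}(\cA)=\sum_ar(a)^2$.
Cauchy--Schwarz gives $C_{j+1}(\cA)\ge C_j(\cA)^2/(2Y)^j$, and hence $C_l(\cA)\gg_{c,l}Y^{l+1}(\log Y)^{-2^l}$.
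By Cauchy--Schwarz and \eqref{eq:sieve}, the number of $a\in\Z^l$ with $r(a)\ne0$ is at least
\[
C_l(\cA)^2/C_{l+1}(\cA)\gg_{c,l}Y^l.
\]
Only $O_l(Y^{l-1})$ of these have a zero coordinate.
Thus $\Phi\le\eps$ on a set $B\subseteq(-Y,Y)^l$ of at least $\delta(3Y)^l$ integer points, where $\delta=\delta(c,l)>0$.

Fix an integer $W>l\delta^{-2^l}$.
For $Y\ge W$, the set $B$ is covered by at most $(3Y/W)^l$ translates of $\{1,\dots,W\}^l$, so it has density at least $\delta$ in one of them.
By $l$ applications of Cauchy--Schwarz, at least $\delta^{2^l}W^{2l}$ pairs $(a,a')$ in this translate satisfy $\prod_i\{a_i,a_i'\}\subseteq B$.
At most $lW^{2l-1}$ pairs have $a_i=a_i'$ for some $i$, so one of these pairs has $0<|a_i'-a_i|<W$ for all $i$.
Evenness and subadditivity give $\Phi(a'-a)\le2^l\eps$.
For $T=W!$ they also give $\Phi(T,\dots,T)\le T^l\Phi(a'-a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:locpoly}]
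On functions of $(n,t)$, consider the commuting operators
\[
\nabla_{i,a}\Psi(n,t)=\Psi(n-ah_i,t+a)-\Psi(n,t).
\]
On the $i$-th summand of $R$, the operator $\nabla_{i,a}$ acts only through the polynomial factor.
Any $D+1$ operators with first index $i$ therefore annihilate this summand.

Let $\gamma X^e$ be the lowest nonzero term of $c_1$, and put $v_1(n)=n^ef_1(n)$.
Let $L=(s-1)(D+1)$ and $l=L+D-e$.
For $a\in\Z^l$, apply to $R$ one operator for each step $a_1,\dots,a_l$.
Among the first $L$ operators use each index $i\ge2$ exactly $D+1$ times, and for the last $D-e$ use $i=1$.
Only the first summand of $R$ survives.
Since $h_1=0$, the result is
\begin{equation}\label{eq:elim}
(D-e)!\,\gamma\,a_{L+1}\cdots a_l\cdot\Delta_{\eta_1a_1}\cdots\Delta_{\eta_La_L}v_1(n),
\end{equation}
with fixed $\eta_1,\dots,\eta_L\in\{-h_2,\dots,-h_s\}$.
The scalar in front is nonzero in $K$ if $a$ has no zero coordinate; in positive characteristic it is simply $\gamma$.

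On the other hand, \eqref{eq:elim} is a signed sum of translates of the $2^l$ sequences $R(\cdot,t+\omega\cdot a)$.
Put
\[
\Phi(a)=\|\Delta_{\eta_1a_1}\cdots\Delta_{\eta_La_L}v_1\|\qquad(a\in\Z^l).
\]
Then $\Phi(a)\le2^l\eps$ whenever $a$ has no zero coordinate and is the edge vector of a cube of primes $q\equiv1\pmod M$ with $\eps_q\le\eps$.
The function $\Phi$ is even and subadditive in each variable, because $\Delta_{-a}u(n)=-\Delta_au(n-a)$ and $\Delta_{a+b}u(n)=\Delta_au(n)+\Delta_bu(n+a)$.

We have $|\cP_\nu|\gg_M2^\nu/\nu$ for large $\nu$, and $\sum1/\nu$ diverges.
By Lemma~\ref{l:decrement}, for every $\eps>0$ there are therefore infinitely many $\nu$ such that at least half of the $q\in\cP_\nu$ satisfy $\eps_q\le\eps$.
Lemma~\ref{l:cubes} with $Y=2^\nu$ gives $\Phi(T,\dots,T)\le(4T)^l\eps$, where $T$ does not depend on $\eps$.
Hence $\Phi(T,\dots,T)=0$.

Let $T_1$ be a positive common multiple of $M$ and all $\eta_jT$.
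By evenness and subadditivity, $\|\Delta_{T_2}^Lv_1\|=0$ for every multiple $T_2$ of $T_1$.
Choose a positive $n_0\in U$ and put $N=2n_0T_1$.
For positive $m\equiv1\pmod N$ we have $n_0m\in U$ and $\gcd(n_0,m)=1$, so
\[
(\Delta_{n_0N}^Lv_1)(n_0m)=n_0^ef(n_0)\,\Delta_N^Lv(m).
\]
This proves \eqref{eq:locpoly}.
\end{proof}

\section{Locally polynomial multiplicative sequences}\label{s:rigid}

We next turn \eqref{eq:locpoly} into an exact formula.
A $K$-valued Dirichlet character is a homomorphism $(\Z/N\Z)^\times\to K^\times$, extended by zero.

\begin{proposition}\label{p:rigid}
In the situation of Proposition~\ref{p:locpoly}, there are a $K$-valued Dirichlet character $\psi$ modulo $N$ and $r\in\Z$, with $r=0$ in positive characteristic, such that $f(n)=n^r\psi(n)$ whenever $\gcd(n,N)=1$.
\end{proposition}

We say that $u(n)\to1$ \emph{in density} on a progression if, for each $\eps>0$, its positive elements with $|u(n)-1|>\eps$ have density zero.
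The following lemma is a version for progressions of the unimodular case of K\'atai's conjecture.
Its proof follows the method by which Klurman \cite{Klu17} settled that conjecture.

\begin{lemma}\label{l:katai}
Let $N$ be even and let $g\colon\N\to\T$ be multiplicative.
If $g(n+N)/g(n)\to1$ in density on $1+N\Z$, then there are a Dirichlet character $\chi$ modulo $N$ and $t\in\R$ such that $g(n)=\chi(n)n^{it}$ whenever $\gcd(n,N)=1$.
\end{lemma}

\begin{proof}
Let $\gcd(b,N)=1$, and let $q$ be a prime with $qb\equiv1\pmod N$.
By telescoping, $g(qn+qN)/g(qn)\to1$ in density on $b+N\Z$.
This quotient equals $g(n+N)/g(n)$ outside a set of density at most $2/q$.
Letting $q\to\infty$, we see that the hypothesis holds on every reduced class modulo $N$.

Multiply $g$ by the principal character modulo $N$.
The mean correlation of this product at the shift $N$ is $\varphi(N)/N$, so Theorem~\ref{t:corr} supplies a character $\chi$, of some modulus $N'$, and a real $t$.
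Replacing $g(n)$ by $g(n)n^{-it}$ preserves the hypothesis, so we assume $t=0$.

Factor $\chi$ into characters $\chi_p$ of the $p$-adic unit groups $\Z_p^\times$, trivial for $p\nmid N'$, and extend them to $\Q_p^\times$ by $\chi_p(p)=1$.
Write $g(n)=e^{i\alpha(n)}\prod_p\chi_p(n)$, where $\alpha$ is additive and $|\alpha(p^j)|\le\pi$.
Then $\sum_{p,j}\alpha(p^j)^2/p^j<\infty$.
For nonzero $\xi\in\Z_p$ of valuation $j$, put $\Gamma_p(\xi)=\chi_p(\xi)e^{i\alpha(p^j)}$.
For $y\ge N'$ we have
\[
g(n)=e^{i\alpha_y(n)}\prod_{p\le y}\Gamma_p(n),\qquad
\alpha_y(n)=\sum_{p^j\parallel n,\ p>y}\alpha(p^j).
\]
By Tur\'an--Kubilius, the upper mean of $|\alpha_y(n+N)-\alpha_y(n)|^2$ tends to $0$ as $y\to\infty$.

Let $\mu_p$ be the Haar average of $\Gamma_p(\xi+N)/\Gamma_p(\xi)$ over $1+N\Z_p$.
By the Chinese remainder theorem, the mean of $\prod_{p\le y}\Gamma_p(n+N)/\Gamma_p(n)$ on $1+N\Z$ is $\prod_{p\le y}\mu_p$.
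The hypothesis forces this product to tend to $1$.
Since $|\mu_p|\le1$, we get $|\mu_p|=1$ for all $p$.

Let $p\nmid N$, so that $p$ is odd and $1+N\Z_p=\Z_p$.
Then $\Gamma_p(\xi+N)=\mu_p\Gamma_p(\xi)$ almost everywhere.
Because $\Gamma_p(2\xi)=\chi_p(2)\Gamma_p(\xi)$, the same identity holds with $2N$ in place of $N$.
Hence $\mu_p^2=\mu_p$, and $\mu_p=1$.
As $N\Z$ is dense in $\Z_p$, the function $\Gamma_p$ is constant almost everywhere.
It is locally constant on $\Z_p\setminus\{0\}$ and $\Gamma_p(1)=1$, so $\Gamma_p=1$.

It follows that $g(n)=\prod_{p\mid N}\chi_p(n)$ for $\gcd(n,N)=1$.
On the reduced classes, $g(n+N)/g(n)$ is now periodic and tends to $1$ in density, so it equals $1$.
Thus $g$ agrees there with a character modulo $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
\emph{Case 1: $K$ has characteristic $p>0$.}
Take a power $P\ge L$ of $p$. Then $\Delta_N^P=\Delta_{PN}$, so $f(n+PN)=f(n)$ for almost all positive $n\in1+N\Z$.
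The conclusion of Proposition~\ref{p:locpoly} remains true when $N$ is replaced by a multiple, and we take its modulus to be $PN$ from now on.
Thus $f(n+N)=f(n)$ for almost all positive $n\in1+N\Z$.

For each homomorphism $\lambda\colon K^\times\to\T$, Lemma~\ref{l:katai} gives $\lambda(f(n))=\chi_\lambda(n)n^{it_\lambda}$ for $\gcd(n,N)=1$.
We have $(1+N/n)^{it_\lambda}=1$ for arbitrarily large $n$, so $t_\lambda=0$.
The homomorphisms $\lambda$ separate the points of $K^\times$.
Hence, on the integers coprime to $N$, the sequence $f$ is completely multiplicative and has period $N$.

\smallskip
\emph{Case 2: $K$ has characteristic $0$.}
The values of $f$ generate a countable field, which we embed in $\C$.
Fix $B,W\in\N$.
By \eqref{eq:locpoly}, for almost all positive $n\in1+N\Z$ there is a nonzero polynomial $P$ of degree less than $L$ with $v(n+jN)=P(j)$ for $0\le j\le W$.
If $j$ has distance more than $B$ from all roots of $P$, then
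\[
|P(j+1)/P(j)-1|\le(1+1/B)^L-1.
\]
This excludes at most $L(2B+1)$ integers $j$.
Averaging over $n$, we see that the set of positive $n\in1+N\Z$ with $|v(n+N)/v(n)-1|>(1+1/B)^L-1$ has upper density at most $L(2B+1)/W$.
Let $W\to\infty$ and then $B\to\infty$.
We conclude that $f(n+N)/f(n)\to1$ in density on $1+N\Z$.

Apply Lemma~\ref{l:katai} to $f/|f|$ and, as in \cite{Man24}, to $|f|^{iu}$ for every $u\in\R$.
For $n$ coprime to $N$ we get $f(n)/|f(n)|=\psi(n)n^{it}$ and $|f(n)|^{iu}=\chi_u(n)n^{it_u}$.
Raising the second identity to the power $\varphi(N)$ and eliminating $t_u$ gives, for $m$ and $n$ coprime to $N$,
\[
u\,\varphi(N)\big(\log|f(m)|\log n-\log|f(n)|\log m\big)\in2\pi(\Z\log m+\Z\log n).
\]
The set on the right is countable and $u$ is arbitrary, so the bracket vanishes.
Thus $f(n)=\psi(n)n^r$ for $\gcd(n,N)=1$, with some $r\in\C$.

Put $z=r+e$, so that $v(n)=n^z$ on $1+N\Z$.
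If $z\notin\{0,\dots,L-1\}$, then
\[
\Delta_N^Lv(n)\sim N^Lz(z-1)\cdots(z-L+1)\,n^{z-L}
\]
on this progression, contrary to \eqref{eq:locpoly}.
So $r\in\Z$, and then $\psi$ takes its values in $K$.
\end{proof}

The enlargement of $N$ in Case 1 is to be understood as part of Proposition~\ref{p:rigid}: the modulus of Proposition~\ref{p:locpoly} may have to be replaced by a multiple. Only the existence of some modulus is used below.

\section{The exceptional primes}\label{s:exceptional}

A local recurrence says little about the finitely many primes discarded so far.
To control them we use \eqref{eq:coeff} on further progressions.
Write $G_p(z)=\sum_{i\ge0}f(p^i)z^i$.

\begin{proposition}\label{p:exceptional}
Suppose that $F$ satisfies \eqref{eq:main}, and that $f(n)=n^r\psi(n)$ for all $n$ without prime factors in a finite set $\Sigma$.
Here $\psi$ is a primitive $K$-valued Dirichlet character and $r\in\Z$, with $r=0$ in positive characteristic.
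Then
\begin{enumerate}
\item $r\ge-E$;
\item $G_p$ is rational for every prime $p$;
\item $(1-\psi(p)p^rz)G_p(z)$ is a polynomial for every prime $p\notin S(\cD)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge $\Sigma$ so that the conductor of $\psi$ and all $d\in\cD$ are $\Sigma$-units.
In \eqref{eq:coeff}, write $c_{j,d}=\sum_ea_{j,e}(d)X^e$ and put
\[
\phi_{j,e}(n)=n^{-r}\sum_{d\in\cD}a_{j,e}(d)f(n/d),
\qquad\text{so that}\qquad
w_j(n)=\sum_{e=0}^En^{r+e}\phi_{j,e}(n).
\]
For a $\Sigma$-unit $u$ and for $m$ with $m_\Sigma=1$, we have
\begin{equation}\label{eq:homog}
\phi_{j,e}(um)=\phi_{j,e}(u)\psi(m).
\end{equation}
In particular, every positive integer lies in a progression on whose positive elements all the $\phi_{j,e}$ are constant.
Fix $j$ and $e$ with $a_{j,e}\ne0$, and abbreviate $a=a_{j,e}$ and $\phi=\phi_{j,e}$.
Fix also $m_0>J$ without prime factors in $\Sigma$.
For large $n$, equation \eqref{eq:coeff} gives
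\begin{equation}\label{eq:solve}
\sum_{e'}n^{r+e'}\phi_{j,e'}(n)
=-\sum_{j'\ne j}\sum_{e'}(n+j-j')^{r+e'}\phi_{j',e'}(n+j-j').
\end{equation}

\smallskip
(1) We may assume that $K$ has characteristic $0$.
Let $d_0$ be minimal with $a(d_0)\ne0$.
Then $\phi(d_0m_0)=d_0^{-r}a(d_0)\psi(m_0)\ne0$.
On a suitable progression through $d_0m_0$, all the values $\phi_{j',e'}(n+j-j')$, including those with $j'=j$, are constant.
So \eqref{eq:solve} becomes an identity of rational functions.
Its right side has no pole at $0$, and its left side is a Laurent polynomial in which $X^{r+e}$ occurs.
Hence $r\ge-e\ge-E$.

\smallskip
(2) and (3) Both are clear for $p\notin\Sigma$, so let $p\in\Sigma$.
Let $u$ be the least prime-to-$p$ part of an index $d$ with $a(d)\ne0$.
For a large integer $B$, put $Q=\prod_{\ell\in\Sigma\setminus\{p\}}\ell^B$ and
\[
V=\{\,n\in\N:n\equiv0\ (\mathrm{mod}\ p^B),\ \ n\equiv um_0\ (\mathrm{mod}\ Q)\,\}.
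\]
For $j'\ne j$, the integers $j-j'$ and $um_0+j-j'$ are nonzero and do not depend on $B$.
So, if $B$ is large enough, $(n+j-j')_\Sigma$ is constant on $V$, and its cofactor in $n+j-j'$ is constant modulo the conductor of $\psi$.
By \eqref{eq:homog}, the right side of \eqref{eq:solve} is then given, for large $n\in V$, by a single element $\Theta\in\Lambda$.

Every $n_1\in V$ lies in a subprogression on which all $\phi_{j,e'}$ are constant.
Hence $\sum_{e'}\phi_{j,e'}(n_1)X^{r+e'}=\Theta$ for every $n_1\in V$.
Comparing coefficients shows that $\phi$ is equal to a constant $\kappa$ on the whole of $V$.

Let $i\ge B$, and let $m\in\N$ satisfy $p\nmid m$ and $p^im\equiv m_0\pmod Q$.
Then $m_\Sigma=1$ and $up^im\in V$, so
\[
\phi(up^i)\psi(m)=\kappa.
\]
The unit class of $m$ modulo $p^B$ can be chosen freely.
If $p$ divides the conductor, then $\psi(m)$ takes at least two values by primitivity, and so $\phi(up^i)=0$.
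Otherwise $\psi(m)=\psi(m_0)\psi(p)^{-i}$.
In both cases
\begin{equation}\label{eq:geom}
\phi(up^{i+1})=\psi(p)\phi(up^i)\qquad(i\ge B).
\end{equation}

Let $P(z)=\sum_ba(up^b)z^b$.
By Lemma~\ref{l:isolate}, this polynomial is nonzero, it is a monomial if $p\notin S(\cD)$, and
\[
P(z)G_p(z)=u^r\sum_{i\ge0}p^{ri}\phi(up^i)z^i.
\]
By \eqref{eq:geom}, the series $(1-\psi(p)p^rz)P(z)G_p(z)$ is a polynomial. This gives (2) and (3).
\end{proof}

\section{Finishing the proofs}\label{s:finish}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:diff}]
Suppose that $F$ satisfies \eqref{eq:main}.
Put $g_p(i)=f(p^i)$, and let $\Sigma_0$ be the set of prime factors of the elements of $\cD$.
We use the notation of Lemma~\ref{l:coeff}, and we fix $j_0$ such that the $c_{j_0,d}$ are not all zero.

\smallskip
\emph{Case 1: There are finitely many active primes.}
Let $\Sigma$ consist of these primes and those in $\Sigma_0$.
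Every $w_j$ is supported on $\Sigma$-units.
By P\'olya's theorem, for large $n$ at most one of $n,n-1,\dots,n-J$ is a $\Sigma$-unit.
So \eqref{eq:coeff} shows that $w_{j_0}$ is eventually zero.
For each prime $p$, Lemma~\ref{l:isolate} now gives a nontrivial recurrence
\[
\sum_bc_{j_0,up^b}(up^i)\,g_p(i-b)=0\qquad\text{for all large }i.
\]
Thus $g_p$ is a linear recurrence sequence if $E=0$, and it is $p$-holonomic in characteristic $0$.
If $p\notin S$, the recurrence has only one term, so $g_p$ is eventually zero.

Define $\chi(n)=f(n)$ if $n_S=1$, and $\chi(n)=0$ otherwise.
Then $\chi$ is multiplicative and finitely supported, and \eqref{eq:form} holds with $r=0$.

\smallskip
\emph{Case 2: There are infinitely many active primes.}
If $n_{\Sigma_0}=u$, then
\[
w_j(n)=\omega_{j,u}(n)f^{\Sigma_0}(n),\qquad\text{where}\quad
\omega_{j,u}=\sum_df(u/d)\,c_{j,d}\in\cC.
\]
Let $d_0$ be minimal with $c_{j_0,d_0}\ne0$, so that $\omega_{j_0,d_0}=c_{j_0,d_0}\ne0$.
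By Lemma~\ref{l:active}, there is $y>J$ with $y_{\Sigma_0}=1$ and $f(y)\ne0$.
Choose a progression $U$ through $d_0y$ on which $(n+j_0-j)_{\Sigma_0}$ is constant for each $0\le j\le J$.

For $n\in U$, equation \eqref{eq:coeff} at $n+j_0$ is a linear relation between the values $f^{\Sigma_0}(n+j_0-j)$, with coefficients in $\cC$.
The coefficient of $f^{\Sigma_0}(n)$ is nonzero.
Multiplying $d_0y$ by the integers from Lemma~\ref{l:active} gives infinitely many $n\in U$ with $f^{\Sigma_0}(n)\ne0$.
So $f^{\Sigma_0}$ has a local recurrence.

By Propositions~\ref{p:zeros}, \ref{p:locpoly}, and~\ref{p:rigid}, we have $f(n)=n^r\psi(n)$ for all $n$ without prime factors in some finite set, with $r=0$ in positive characteristic.
We may take $\psi$ primitive.
Proposition~\ref{p:exceptional} shows that $r\ge-E$ and that every $g_p$ is a linear recurrence sequence.

Define $\chi(n)=n^{-r}f(n)$ if $n_S=1$, and $\chi(n)=0$ otherwise.
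Then $\chi$ is multiplicative and \eqref{eq:form} holds.
For every prime $p$, the series $(1-\psi(p)z)\sum_i\chi(p^i)z^i$ is a polynomial; this is trivial for $p\in S$, and it is Proposition~\ref{p:exceptional}(3) for $p\notin S$.
The polynomial equals $1$ for all but finitely many $p$.
Hence $\chi(n)=\sum_db(d)\psi(n/d)$ for a finitely supported sequence $b$, and so $\chi$ is periodic.

\smallskip
\emph{The converse for linear recurrence sequences.}
Suppose that \eqref{eq:form} holds with $\chi$ eventually periodic, and that $G_p=A_p/B_p$ for $p\in S$, with polynomials satisfying $B_p(0)=1$.
Let $\sigma_p$ be the substitution $x\mapsto x^p$, and let $H=\sum_{m_S=1}m^r\chi(m)x^m$.
Then $F=\big(\prod_{p\in S}G_p(\sigma_p)\big)H$, and so
\[
\Big(\prod_{p\in S}B_p(\sigma_p)\Big)F=\Big(\prod_{p\in S}A_p(\sigma_p)\Big)H.
\]
If $r\ge0$, the right side is rational.
If $r<0$, it becomes rational after applying $(x\,d/dx)^{-r}$.
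Clearing denominators gives an equation \eqref{eq:main} of the required kind, with $E=\max(0,-r)$.

\smallskip
\emph{The converse for type \textup{(b)}.}
Fix $p\in S$, extend $g_p$ by zero to $\Z$, and put $\gamma_{e,a}(i)=p^{ei}g_p(i-a)$.
The recurrence for $g_p$ fails for only finitely many $i\in\Z$.
After multiplication by a nonzero polynomial in $p^i$, it becomes a nontrivial identity $\sum_{0\le e,a\le C}\lambda_{e,a}\gamma_{e,a}=0$ on $\Z$.
Shifting $i$ and multiplying by powers of $p^i$, we get, for $W\ge C$,
\[
\sum_{e,a}\lambda_{e,a}p^{-ea'}\gamma_{e+e',a+a'}=0\qquad(0\le e',a'\le W-C).
\]
These $(W-C+1)^2$ relations have distinct lexicographically leading indices, so they are independent.
Hence the $\gamma_{e,a}$ with $0\le e,a\le W$ span a space of dimension $O(W)$.

Now consider the $(W+1)^{|S|+1}$ sequences $n\mapsto n^ef(n/d)$, where $d=\prod_{p\in S}p^{a_p}$ and $0\le e,a_p\le W$.
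By \eqref{eq:form}, they lie in the tensor product of the above spaces for $p\in S$ and the space of functions on a fixed finite set of integers $m$.
This has dimension $O(W^{|S|})$, so the sequences are linearly dependent for large $W$.
Their generating series are
\[
(x\,d/dx)^e\big(F(x^d)\big)=d^ex^{de}F^{(e)}(x^d)+\text{terms with lower derivatives}.
\]
A dependence relation is therefore a nontrivial equation \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:regular}]
Apply Theorem~\ref{t:main} with $\cD=\{1,k,\dots,k^n\}$, where $n\ge1$.
(A constant term in the series only changes $A$.)
Suppose that $\chi$ has period $M$ from $n_0$ onwards.
Let $\mathcal W$ be the space of sequences on $\Z_{\ge0}$ that, from $n_0$ onwards, are polynomials of degree at most $r$ on each class modulo $M$.
It is finite-dimensional and stable under all substitutions $n\mapsto an+b$ with $a\ge1$ and $b\ge0$.

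If $k$ is not a prime power, then $S$ is empty and $f(n)=n^r\chi(n)$ lies in $\mathcal W$.
So $F$ is rational and $f$ is $k$-regular.
The formula of Theorem~\ref{t:BS} holds for any prime $p$, with $g(i)=p^{ri}\chi(p^i)$.

If $k$ is a power of $p$, then $S=\{p\}$ and \eqref{eq:form} is the required formula.
For $a\ge0$, put $f_a(p^im)=g_p(i+a)m^r\chi(m)$ for $p\nmid m$, and $f_a(0)=0$.
Since $g_p$ is a linear recurrence sequence, the $f_a$ span a finite-dimensional space.
We have $f_a(pn)=f_{a+1}(n)$, and $n\mapsto f_a(pn+b)$ lies in $\mathcal W$ for $0<b<p$.
Hence $f=f_0$ is $p$-regular, and therefore $k$-regular.
\end{proof}

\end{document}
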